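\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks

\begin{document}
\title[Hankel determinants and logarithms]{Hankel determinants and approximation\\ of logarithms by algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the linear forms attached to Marcovecchio's multiple Legendre polynomials by Hankel determinants of growing order. This gives new effective measures of approximation to logarithms of rational numbers by algebraic numbers of bounded degree. In particular the nonquadraticity exponent of $\log 2$ is less than $9$, the previous bound being $12.8416\dots$. A second determinant gives the exponent $30d^2\log(ab)/\log d$ for every $\log(a/b)\ne0$ and every degree $d\ge2$.
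\end{abstract}

\maketitle

\section{Introduction}
In \cite{M14} Marcovecchio constructed simultaneous approximations to the powers of a logarithm from multiple Legendre polynomials. After a change of variable these polynomials become the series
\begin{equation}\label{series}
\sum_{k\ge0}B(k)\,r^k,\qquad B(k)=\prod_j\binom{k+p_jt}{(p_j+q_j)t},
\end{equation}
and their companions are obtained on replacing $B$ by its derivatives. His main result \cite[Theorem 7.1]{M14} is a lower bound for $|P(\log(a/b))|$, where $P\in\Z[X]$ has degree at most $d$. It applies when $a/b$ is close enough to $1$ in terms of $d$.

Write $H(P)$ for the largest modulus of a coefficient of $P$, and $H(\beta)$ for the height of the minimal polynomial over $\Z$ of an algebraic number $\beta$. For a transcendental $\vartheta$, let $\mu_d(\vartheta)$ be the supremum of the $\mu$ such that $|\vartheta-\beta|<H(\beta)^{-\mu}$ for infinitely many $\beta$ of degree at most $d$. Hata \cite{Hata} obtained the bound $25.0463$ for $\mu_2(\log2)$. Marcovecchio lowered it to $15.6514\dots$ in \cite{M09} and to $12.8416\dots$ in \cite{M14}, which to our knowledge is the best bound so far.

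For $d=1$ the exact exponent is now known. Liu, Jiang and Zhang \cite{LJZ} proved $\mu_1(\log(a/b))=2$ by adapting the method of \cite{OpenAI}; see \cite{Chud} for extensions. That theorem is ineffective, and does not bound $\mu_d$ for $d\ge2$.

Our first aim is to improve the bounds of \cite{M14} for $d\ge2$. From Theorem \ref{main} we deduce
\begin{equation}\label{log2}
\mu_2(\log2)<9
\end{equation}
and
\begin{equation}\label{others}
\mu_3\big(\log(5/4)\big)<15,\quad \mu_3\big(\log(6/5)\big)<14,\quad \mu_4\big(\log(20/19)\big)<23.
\end{equation}
These are the four cases in which \cite{M14} gives new numerical results. As in that paper, we prove effective inequalities $|P(\log(a/b))|\gg H(P)^{-e}$. The exponents $e$ compare as follows.
\[
\begin{array}{c|cccc}
(a/b,\ d)&(2,\ 2)&(5/4,\ 3)&(6/5,\ 3)&(20/19,\ 4)\\ \hline
\text{\cite{M14}}&11.8416\dots&66.9403\dots&36.9634\dots&565.5663\dots\\
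\text{this paper}&8&14&13&22
\end{array}
\]

Our second aim is to remove the condition that $a/b$ be close to $1$. Theorem \ref{all} states that for all coprime $a>b\ge1$ and all $d\ge2$
\begin{equation}\label{range}
\mu_d\big(\log(a/b)\big)\le\frac{30\,d^2\log(ab)}{\log d}.
\end{equation}
Thus $\mu_d(\log2)<21d^2/\log d$. The order of magnitude in $d$ is classical, and what is new here is the constant. The measure of Nesterenko and Waldschmidt \cite{NW} gives $\mu_d(\log 2)\le151000\,d^2/(1+\log d)$. Their inequality is explicit for all heights, whereas ours holds beyond an effective threshold which we do not compute.

One expects $\mu_d(\log(a/b))=d+1$. We do not prove this in any case. Also, Theorem \ref{main} allows at most four factors in \eqref{series}, so for $d\ge4$ and $a/b$ extremely close to $1$ it does not supersede \cite{M14}.

The proof of \eqref{log2} regards the linear form of \cite{M14} as the moment of order zero of a linear functional. We study the Hankel determinants of this functional whose order is proportional to $t$. Their size is governed by Wilson polynomials. A count of congruent linear factors gives them a large divisor, which takes the place of the one furnished by the Rhin--Viola method. Their non-vanishing follows from a difference equation of the first order.

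Hankel determinants were applied to irrationality and nonquadraticity in \cite{Bez,KRVZ,Zud}, and recently to odd zeta values in \cite{FLSZ,Z5}. We borrow from these works the comparison of Heine's multiple integral with prime valuations. Wilson polynomials were used in irrationality proofs by Pr\'evost \cite{Prev}, and the passage from \eqref{series} to an integral on a vertical line is as in Nesterenko \cite{Nes}. The proof of \eqref{range} uses Gel'fond's method with Laurent's interpolation determinants \cite{Lau}, as does \cite{NW}, together with our count of congruent factors.

Section 2 introduces the determinants and proves that enough of them are non-zero. Sections 3 and 4 bound them from above and from below, and section 5 contains the main result. In section 6 we prove \eqref{range}, and in section 7 we derive \eqref{log2} and \eqref{others}.

\section{Hankel determinants}
Let $a>b\ge1$ be coprime integers, $r=b/a$ and $\lambda=\log(a/b)$. Let $d\ge1$, and let $P\in\Z[X]$ be a non-zero polynomial of degree at most $d$ and height $H$. We fix a real number $n>0$ and integers
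\[
p_1\ge\dots\ge p_4\ge0,\quad q_1\ge\dots\ge q_4\ge0,\qquad M:=\sum_{j=1}^4(p_j+q_j)>0.
\]
The integer $t$ tends to infinity. All error terms are effective and independent of $P$. We write $\N=\{0,1,\dots\}$ and $x_+=\max\{x,0\}$. Put
\[
B_t(k)=\prod_{j=1}^4\ \prod_{-p_jt\le l<q_jt}(k-l),\qquad
\cL(R)=\sum_{k\ge0}\Big(P\Big(\frac{{\rm d}}{{\rm d}k}\Big)R\Big)(k)\,r^k\quad(R\in\C[k]),
\]
\[
\Delta_N=\det\big(\cL(k^{i+j}B_t)\big)_{0\le i,j<N},\qquad \Delta_0=1.
\]
If $\cV$ denotes the Vandermonde determinant, Heine's formula reads
\begin{equation}\label{heine}
N!\,\Delta_N=\cL^{\otimes N}\big(\cV(k_1,\dots,k_N)^2B_t(k_1)\cdots B_t(k_N)\big).
\end{equation}
For $|u|<\lambda$ we have
\begin{equation}\label{gen}
\sum_{i\ge0}\cL(k^i)\frac{u^i}{i!}=\frac{P(u)}{1-e^{u-\lambda}}.
\end{equation}

\begin{lemma}\label{split}
There is a function $\Theta$ with $|\Theta(y)|\ll He^{-2\pi|y|}$ such that, for all $R\in\C[k]$,
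\[
\cL(R)=P(\lambda)\sum_{k\ge0}R(k)r^k+\int_\R R(-\tfrac12+\ii y)\,\Theta(y)\,dy.
\]
If $P=1$ then $\Theta=0$.
\end{lemma}
\begin{proof}
Put $v=u-\lambda$ and $P_1(v)=(P(\lambda+v)-P(\lambda))/v$. The Fourier transform of $\cosh^{-2}\pi y$ gives
\[
\frac{v}{1-e^v}=-\frac\pi2\int_\R\frac{e^{v(-1/2+\ii y)}}{\cosh^2\pi y}\,dy.
\]
Multiply by $P_1(v)$ and integrate by parts. We get
\[
\frac{P(u)-P(\lambda)}{1-e^{u-\lambda}}=\int_\R e^{u(-1/2+\ii y)}\Theta(y)\,dy,\qquad
\Theta(y)=-\frac\pi2e^{\lambda/2-\ii\lambda y}P_1\Big(\ii\frac{{\rm d}}{{\rm d}y}\Big)\frac1{\cosh^2\pi y}.
\]
Now compare the Taylor coefficients at $u=0$ with those of \eqref{gen}.
\end{proof}

\begin{lemma}\label{nonzero}
For every $t\geq1$ there is an integer $N$ with $nt\le N<nt+d+5$ and $\Delta_N\ne0$.
\end{lemma}
\begin{proof}
Let $\cM(R)=\cL(B_tR)$ and
\[
U_0(k)=k^{d+1}\prod_{j=1}^4(k-q_jt),\qquad U_1(k)=k^{d+1}\prod_{j=1}^4(k+p_jt).
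\]
Then $U_0(k+1)B_t(k+1)=U_1(k+1)B_t(k)$. The term $k=0$ of the series $\cM(U_0R)$ vanishes, so a shift of the summation index gives
\[
\cM(U_0R)=r\,\cM\big(U_1(k+1)R(k+1)\big).
\]
Apply this to $R=1/(z-k)$, expanded in powers of $1/z$. For the formal series $f(z)=\sum_{i\ge0}\cM(k^i)z^{-i-1}$ we obtain
\begin{equation}\label{diff}
U_0(z)f(z)-rU_1(z)f(z-1)\in\C[z].
\end{equation}

Suppose that $\Delta_N\ne0$. Let $Q$ be the monic polynomial of degree $N$ such that $\cM(k^iQ)=0$ for $i<N$. If $\cM(k^iQ)$ vanished for all $i$, the operator $(B_tQ)({\rm d}/{\rm d}u)$ would annihilate the function \eqref{gen}. That function would then be entire, whereas it has infinitely many poles. So there is a least $g\ge0$ with $C:=\cM(k^{N+g}Q)\ne0$.

If $A$ is the polynomial part of $Qf$, then $f_1:=f-A/Q=Cz^{-2N-g-1}+\cdots$. By \eqref{diff},
\[
U_0(z)f_1(z)-rU_1(z)f_1(z-1)=C(1-r)z^{d+4-2N-g}+\cdots
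\]
becomes a polynomial after multiplication by $Q(z)Q(z-1)$. Hence $g\le d+4$.

In the basis $1,k,\dots,k^{N-1},Q,kQ,\dots,k^gQ$ the matrix of the bilinear form $\cM(R_1R_2)$ is block diagonal. The first block has determinant $\Delta_N$. The second has $C$ on the antidiagonal and zeros above it. Therefore $\Delta_{N+g+1}\ne0$. Since $\Delta_0=1$, the lemma follows.
\end{proof}

\section{Analytic estimates}
Let $\Phi(x)=x^2(\log x-\frac32)$, with $\Phi(0)=0$. By Stirling's formula, for bounded $x\geq0$,
\begin{equation}\label{stirling}
2\sum_{0\le i<xt}\log i!=x^2t^2\log t+t^2\Phi(x)+O(t\log t).
\end{equation}
For $u=(u_1,\dots,u_4)\in\N^4$, with elementary symmetric functions $e_1,e_2,e_3$, put
\begin{align*}
A_u(x)&=\Phi\Big(\frac x2\Big)+\Phi\Big(\frac x2+e_1\Big)-\Phi(x+e_1)
+\sum_{j<l}\Big(\Phi\Big(\frac x2+u_j+u_l\Big)-\Phi(u_j+u_l)\Big),\\
S_u&=\frac{n(n^3+4e_1n^2+12e_2n+24e_3)}{24(n+e_1)}.
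\end{align*}
With $\alpha_j=u_jt+\frac32$, we also define the even weight
\begin{equation}\label{weight}
\omega_u(y)=\frac1{y^2}\bigg|\frac{\prod_j\Gamma(\alpha_j+\ii y)}{\Gamma(2\ii y)}\bigg|^2
=\frac{4\pi^3\sinh\pi y}{y\cosh^3\pi y}\prod_{j=1}^4\prod_{l=0}^{u_jt}\big((l+\tfrac12)^2+y^2\big).
\end{equation}
In this section and the next, $nt\le N<nt+d+5$.

\begin{lemma}\label{wilson}
Let $h+m=N$ with $h\ge0$ and $m\ge1$, and let $x_1,\dots,x_h\in\R$. Then
\begin{multline*}
\frac1{m!}\int_{\R^m}\cV(y)^2\prod_{j=1}^m\Big(\omega_u(y_j)\prod_{l=1}^h(x_l^2+y_j^2)\Big)dy\\
\le t^{m(m+2e_1t)}e^{t^2A_u(m/t)+O(t\log t)}\prod_{l=1}^h\Big(x_l^2+\frac{S_ut^3+O(t^2)}m\Big)^m.
\end{multline*}
\end{lemma}
\begin{proof}
Let $\pi_i$ be the monic orthogonal polynomials in $L^2(\R,\omega_u)$, let $\eta_i=\|\pi_i\|^2$, and let $s=\alpha_1+\dots+\alpha_4$. By Wilson's orthogonality relation (\cite{Wil}, \cite[\S9.1]{KLS}), $\pi_{2i+1}(y)$ is a constant multiple of
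\[
y\sum_{l=0}^i\frac{(-i)_l(i+s-1)_l(\alpha_1+\ii y)_l(\alpha_1-\ii y)_l}{l!\,(\alpha_1+\alpha_2)_l(\alpha_1+\alpha_3)_l(\alpha_1+\alpha_4)_l},
\]
and
\begin{equation}\label{norm}
\eta_{2i+1}=\frac{4\pi\, i!\,\Gamma(i+s-1)\prod_{j<l}\Gamma(i+\alpha_j+\alpha_l)}{\Gamma(2i+s-1)\Gamma(2i+s)}.
\end{equation}
The terms $l=i-1$ and $l=i$ show that the squares of the zeros of $\pi_{2i+1}$ add up to
\[
\Sigma=\frac{2i\prod_{j=2}^4(i-1+\alpha_1+\alpha_j)}{2i+s-2}-2\sum_{l=0}^{i-1}(\alpha_1+l)^2.
\]
Take $i=\lceil N/2\rceil$, so that $\Sigma=S_ut^3+O(t^2)$. The recurrence $y\pi_l=\pi_{l+1}+(\eta_l/\eta_{l-1})\pi_{l-1}$ gives
\begin{equation}\label{trace}
\sum_{l=0}^{N-1}\frac{\|y\pi_l\|^2}{\eta_l}\le2\sum_{l=1}^{2i}\frac{\eta_l}{\eta_{l-1}}=\Sigma.
\end{equation}
In particular $\eta_l\ll t^3\eta_{l-1}$ for $1\le l\le N$. We use this for even $l$ and \eqref{norm} for odd $l$. Since $\eta_0\le e^{O(t\log t)}$, formula \eqref{stirling} yields
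\[
\eta_0\cdots\eta_{m-1}\le t^{m(m+2e_1t)}e^{t^2A_u(m/t)+O(t\log t)}.
\]
The left side is the Gram determinant of $1,y,\dots,y^{m-1}$.

The integral in the lemma is the Gram determinant of the same monomials multiplied by $\prod_l(x_l+\ii y)$. We introduce these factors one at a time. At each step we start from an $m$-dimensional space of polynomials of degree less than $N$. If $f_1,\dots,f_m$ is an orthonormal basis of it, then $\sum_j\|yf_j\|^2\le\Sigma$, because the left side of \eqref{trace} is the trace of the positive form $\|yf\|^2$. By Hadamard's inequality, multiplication by $x+\ii y$ multiplies the Gram determinant by at most
\[
\prod_{j=1}^m\big(x^2+\|yf_j\|^2\big)\le(x^2+\Sigma/m)^m.\qedhere
\]
\end{proof}

Divide the eight numbers $p_j,q_j$ in any way into two quadruples $u$ and $v$. Put
\[
S=\frac{S_u+S_v}2,\qquad \xi=\frac1{2M}\sum_{j=1}^4(p_j^2-q_j^2),
\]
and choose $c>\max\{0,\xi\}$ such that
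\begin{equation}\label{condc}
S<M(c-\xi)\Big(q_1+c+\sqrt{c^2+2q_1c}\Big).
\end{equation}
For $0\le\kappa\le n$ write $Y=2(n-\kappa)+M$, and define
\begin{multline}\label{F}
F(\kappa)=\frac{A_u(n-\kappa)+A_v(n-\kappa)}2+\frac{\Phi(\kappa)+\Phi(Y+\kappa)-\Phi(Y)}2\\
-\kappa(Y+\kappa)\log\lambda+\lambda c\kappa .
\end{multline}

\begin{lemma}\label{upper}
We have
\[
|\Delta_N|\le t^{n(n+M)t^2}e^{O(t\log t)}\max_{0\le h\le N}|P(\lambda)|^hH^{N-h}e^{t^2F(nh/N)}.
\]
If $P=1$, the maximum may be replaced by its term $h=N$.
\end{lemma}
\begin{proof}
Insert Lemma \ref{split} in \eqref{heine}. This gives
\[
|\Delta_N|\le e^{O(t)}\sum_{h=0}^N|P(\lambda)|^hH^{N-h}Z_h,
\]
where only $h=N$ occurs if $P=1$. Here, with $m=N-h$ and $x_l=k_l+\frac12$,
\begin{multline*}
Z_h=\frac1{h!\,m!}\sum_{k\in\N^h}\cV(x)^2\prod_{l=1}^hB_t(k_l)r^{k_l}\\
\times\int_{\R^m}\cV(y)^2\prod_{j=1}^m\Big(|B_t(-\tfrac12+\ii y_j)|e^{-2\pi|y_j|}\prod_{l=1}^h(x_l^2+y_j^2)\Big)dy.
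\end{multline*}
By \eqref{weight} we have $|B_t(-\frac12+\ii y)|e^{-2\pi|y|}\ll(\omega_u(y)\omega_v(y))^{1/2}$. Fix $S'>S$ which still satisfies \eqref{condc}. By the Cauchy--Schwarz inequality and Lemma \ref{wilson}, for large $t$ the integral divided by $m!$ is at most
\begin{equation}\label{yint}
t^{m(m+Mt)}e^{t^2(A_u+A_v)(m/t)/2+O(t\log t)}\prod_{l=1}^h(x_l^2+S't^3/m)^m.
\end{equation}
For $m=0$ the last product is read as $1$.

Only the terms with all $k_l\ge q_1t$ contribute to $Z_h$. For these, the inequality of the means gives $0<B_t(k_l)\le(x_l+\xi t)^{Mt}$. We claim that
\begin{equation}\label{shift}
(x^2+S'/\theta)^\theta(x+\xi)^M\le(x+c)^{2\theta+M}\qquad(x\ge q_1,\ \theta>0).
\end{equation}
Indeed $x^2+S'/\theta\le(x+c')^2$ with $c'=(q_1^2+S'/\theta)^{1/2}-q_1$. By the inequality of the means it is enough to have $2\theta c'+M\xi\le(2\theta+M)c$. On isolating the square root and squaring, this becomes
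\[
4\theta S'\le4\theta^2(c^2+2q_1c)+4\theta(q_1+c)M(c-\xi)+M^2(c-\xi)^2.
\]
The first and last terms on the right add up to at least $4\theta M(c-\xi)(c^2+2q_1c)^{1/2}$, so the claim follows from \eqref{condc}.

Apply \eqref{shift} with $\theta=m/t$ and $x=x_l/t$. Put $W=2m+Mt$ and $z_l=x_l+ct$. It remains to estimate
\begin{equation}\label{xsum}
\frac{e^{\lambda(ct+1/2)h}}{h!}\sum_{k\in\N^h}\cV(z)^2\prod_{l=1}^hz_l^We^{-\lambda z_l}.
\end{equation}
Let $L_i$ be the monic Laguerre polynomials for the weight $z^We^{-\lambda z}$, and let $f_i=L_i^2z^We^{-\lambda z}$. Then
\[
\int_0^\infty f_i=\frac{i!\,(W+i)!}{\lambda^{W+2i+1}},\qquad
\int_0^\infty (L_i')^2z^{W+1}e^{-\lambda z}dz=\lambda i\int_0^\infty f_i .
\]
Hence, for $i<h$ and $ct\ge1$,
\[
\sum_{k\ge0}f_i(k+\tfrac12+ct)\le\int_1^\infty(f_i+|f_i'|)\ll t\int_0^\infty f_i.
\]
By Heine's formula and Hadamard's inequality, \eqref{xsum} is therefore at most
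\[
e^{\lambda cth+O(t\log t)}\prod_{i<h}i!\,(W+i)!\,\lambda^{-W-2i}.
\]
Combine this with \eqref{yint} and \eqref{stirling}. Since
\[
m(m+Mt)+h(h+W)=N(N+Mt)=n(n+M)t^2+O(t),
\]
the lemma follows.
\end{proof}

\begin{lemma}\label{concave}
If $\lambda^2n(n+M)\le64M^2$, then $F$ is concave on $[0,n]$.
\end{lemma}
\begin{proof}
We have $\Phi''(x)=2\log x$. The eight numbers $x/2$, $x/2+e_1$ and $x/2+u_j+u_l$ have mean $(x+e_1)/2$, whence $A_u''(x)\le2\log((x+e_1)/4)$. It follows that $\frac12(A_u''+A_v'')(n-\kappa)\le2\log(Y/8)$. For $0<\kappa<n$ we thus get
\[
F''(\kappa)\le\log\frac{\lambda^2\kappa(Y+\kappa)}{64Y^2}\le0,
\]
because $Y\ge M$.
\end{proof}

\section{Arithmetical properties}
Let $\chi(x)$ be the number of $j\le4$ such that $-p_j\le x<q_j$. Thus $\chi(l/t)$ is the order of $B_t$ at the integer $l$. Put
\[
w=p_1+q_1,\qquad \nu=n+\frac M2,\qquad I=\iint\chi(x)\chi(y)\log|x-y|\,dx\,dy,
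\]
\[
\delta_0=\nu^2(\log w-\gamma)-w\Big((d+1)n+\frac14\int\chi^2\Big)-\frac I4,
\]
where $\gamma$ is Euler's constant.

We need two non-negative corrections to $\delta_0$. For $E\in\N$ and $0<z\le w$, let $o_E(z)$ be the measure of the set of $x\in[0,z)$ for which $E+\sum_{i\in\Z}\chi(x+iz)$ is odd. Let
\[
\Psi_E(z)=E\nu-\frac{zE^2-o_E(z)}4,\qquad \rho(z)=\max_{E\in\N}\Big(\Psi_E(z)-\frac{\nu^2}z\Big)_+ .
\]
Since $4(\Psi_E(z)-\nu^2/z)=o_E(z)-z(E-2\nu/z)^2$, the function $\rho$ is continuous and $\rho(z)\le z/4$. For $z\ge w$ let
\[
\varphi(z)=\sup_{\theta\ge0}\bigg(\theta n+\int_{-p_1}^{z-p_1}\min_{i\in\N}\big(i\,(i-1+\chi(x)-d)_+-\theta i\big)\,dx\bigg).
\]
This function is finite, non-negative and non-increasing, and it vanishes for $z\ge w+n$. Set
\[
\delta=\delta_0+\int_0^w\rho(z)\,dz+\int_w^\infty\varphi(z)\,dz.
\]
Finally, with $p_j=q_j=0$ for $j>4$, put
\[
T(p)=\frac{(n+p_1+\dots+p_{d+1})^2}{2(d+1)}-\frac{p_1^2+\dots+p_{d+1}^2}2,
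\]
define $T(q)$ in the same way, and let
\begin{equation}\label{Omega}
\Omega=\delta+T(p)\log a+T(q)\log b-n(n+M)\log(a-b).
\end{equation}

By \eqref{heine} we have $N!\,\Delta_N=\sum_{k\in\N^N}G(k)r^{k_1+\dots+k_N}$, where
\[
G=P\Big(\frac\partial{\partial k_1}\Big)\cdots P\Big(\frac\partial{\partial k_N}\Big)\big(\cV(k)^2B_t(k_1)\cdots B_t(k_N)\big).
\]

\begin{lemma}\label{divisor}
The values of $G$ on $\Z^N$ have a common divisor $g$ with
\[
\log g\ge n(n+M)t^2\log t+\delta t^2+o(t^2).
\]
Moreover, if $k\in\Z^N$ and $G(k)\ne0$, then each integer $l$ occurs at most $(d+1-\chi(l/t))_+$ times among $k_1,\dots,k_N$.
\end{lemma}
\begin{proof}
Up to sign, $\cV^2\prod_iB_t(k_i)$ is the product of the factors $k_i-k_j$ $(i\ne j)$ and $k_i-l$, where $l$ runs over the zeros of $B_t$ with multiplicity. By Leibniz's rule, $G$ is an integer linear combination of subproducts. Each of them is obtained by deleting, for every $i$, at most $d$ factors which contain $k_i$.

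Fix $k\in\Z^N$ and a prime power $Q$. Suppose that the residue class $j$ modulo $Q$ contains $N_j$ of the $k_i$ and $M_j$ of the zeros of $B_t$. This class supplies $N_j(N_j-1+M_j)$ factors divisible by $Q$, and at most $dN_j$ of them are deleted. So every subproduct has at least
\[
f(Q)=\min_{\sum N_j=N}\ \sum_{j\bmod Q}N_j(N_j-1+M_j-d)_+
\]
factors divisible by $Q$. We may therefore take $\log g=\sum_Q\Lambda(Q)f(Q)$, where $\Lambda$ is von Mangoldt's function. The same count, with equalities in place of congruences, proves the second assertion.

Let $z=Q/t$. If $z>w$, write $0\geq\theta nt-\sum_j\theta N_j$ and minimize each class separately. This gives $f(Q)\ge t\varphi(z)$.

If $z\le w$, we use the identity
\[
\sum_jN_j(N_j-1+M_j-d)=\sum_j\Big(N_j+\frac{M_j}2\Big)^2-(d+1)N-\frac14\sum_jM_j^2 .
\]
The first sum on the right is at least $t\nu^2/z$, by the Cauchy--Schwarz inequality. It is also at least $t\Psi_E(z)$ for every $E\in\N$, because $\sum_j(2N_j+M_j-E)^2\ge t\,o_E(z)$. Thus
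\[
f(Q)\ge\frac{\nu^2t^2}Q+t\rho(z)-(d+1)N-\frac14\sum_jM_j^2.
\]
Now $\sum_jM_j^2$ counts the ordered pairs of zeros of $B_t$ which are congruent modulo $Q$, and any two zeros differ by less than $wt$. By the Prime Number Theorem,
\begin{align*}
\sum_{Q\le wt}\Lambda(Q)\sum_jM_j^2
&=\sum_{l\ne l'}\chi\Big(\frac lt\Big)\chi\Big(\frac{l'}t\Big)\log|l-l'|+\sum_l\chi\Big(\frac lt\Big)^2\sum_{Q\le wt}\Lambda(Q)\\
&=t^2\Big(M^2\log t+I+w\int\chi^2+o(1)\Big).
\end{align*}
The same theorem turns the sums involving $\rho$ and $\varphi$ into integrals, and gives
\begin{equation}\label{mertens}
\sum_{Q\le x}\frac{\Lambda(Q)}Q=\log x-\gamma+o(1).
\end{equation}
Since $\nu^2-M^2/4=n(n+M)$, the bound for $\log g$ follows.
\end{proof}

\begin{lemma}\label{lower}
If $\Delta_N\ne0$, then $\log|\Delta_N|\ge n(n+M)t^2\log t+\Omega t^2+o(t^2)$.
\end{lemma}
\begin{proof}
The polynomial $G/g$ is integer-valued. It is therefore an integer linear combination of products $\prod_i\binom{k_i}{j_i}$ with $\sum_i(j_i+1)\le N(N+Mt)$. We have
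\begin{equation}\label{binom}
\sum_{k\ge0}\binom kjr^k=\frac{ab^j}{(a-b)^{j+1}}.
\end{equation}
Hence $X=(a-b)^{N(N+Mt)}N!\,\Delta_N/g$ is a non-zero integer.

If a prime $\ell$ divides $b$, then \eqref{binom} also holds in $\Q_\ell$. Therefore $b^e$ divides $X$, where $e$ is the least value of $\sum_ik_i$ over the $k\in\N^N$ with $G(k)\ne0$. By Lemma \ref{divisor}, an integer $l\ge0$ occurs in such a $k$ at most $\#\{j\le d+1:q_jt\le l\}$ times. So the $k_i$ can be divided into $d+1$ sets of distinct integers, the elements of the $j$-th set being at least $q_jt$. If this set has $n_j$ elements, then by the Cauchy--Schwarz inequality
\[
\sum_ik_i\ge\frac12\sum_{j=1}^{d+1}\big((n_j+q_jt)^2-q_j^2t^2-n_j\big)\ge T(q)t^2-O(t).
\]

If $\ell$ divides $a$, then \eqref{binom} holds in $\Q_\ell$ with $-\sum_{k<0}$ in place of $\sum_{k\ge0}$. The same argument shows that $a^{e'}$ divides $X$, with $e'\ge T(p)t^2-O(t)$. The lemma follows from $|X|\ge a^{e'}b^e$.
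\end{proof}

\section{The main result}
Let $a,b,d,n,p_j,q_j$ be as in section 2, with
\[
\lambda^2n(n+M)\le64M^2.
\]
Choose $u,v,c$ as in section 3, and let $F$ and $\Omega$ be given by \eqref{F} and \eqref{Omega}.

\begin{theorem}\label{main}
Let $\mu>1$ satisfy $F(n/\mu)<\Omega$. Then there is an effectively computable $H_0$ such that
\[
\Big|P\Big(\log\frac ab\Big)\Big|>H(P)^{1-\mu}
\]
for every $P\in\Z[X]$ of degree at most $d$ with $H(P)\ge H_0$. Moreover $\mu_d(\log(a/b))<\mu$.
\end{theorem}
\begin{proof}
Put $\kappa_0=n/\mu$ and $\sigma=F'(\kappa_0)$. Lemmas \ref{nonzero}, \ref{upper} and \ref{lower}, applied to the polynomial $1$, show that $F(n)\ge\Omega$. Thus $F(n)>F(\kappa_0)$. By Lemma \ref{concave} we get $\sigma>0$ and
\begin{equation}\label{tangent}
F(\kappa)+\sigma(\kappa_0-\kappa)\le F(\kappa_0)\qquad(0\le\kappa\le n).
\end{equation}

Suppose that $|P(\lambda)|\le H^{1-\mu}$. Take $t=\lfloor\mu\log H/\sigma\rfloor$, and choose $N$ by Lemma \ref{nonzero}. For $0\le h\le N$ and $\kappa=nh/N$ we have
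\[
|P(\lambda)|^hH^{N-h}\le H^{N-\mu h}=e^{\sigma(\kappa_0-\kappa)t^2+O(t)}.
\]
Lemmas \ref{upper} and \ref{lower}, together with \eqref{tangent}, now give $\Omega\le F(\kappa_0)+o(1)$. This is false as soon as $H$ exceeds an effective bound.

If $P$ is the minimal polynomial of $\beta$ and $|\lambda-\beta|\le1$, then $|P(\lambda)|\ll H|\lambda-\beta|$. Hence $\mu_d(\lambda)\le\mu$. The hypothesis remains true for a slightly smaller $\mu$, so the inequality is strict.
\end{proof}

\section{Arbitrary rational numbers and degrees}
We now use a different determinant, which needs no condition on $a/b$. Only $a,b,d,\lambda$ and $\gamma$ keep their earlier meaning in this section.

\begin{theorem}\label{all}
Let $a>b\ge1$ be coprime integers, let $d\ge2$, and put $\mu=30d^2\log(ab)/\log d$. Then there is an effectively computable $H_0$ such that
\[
\Big|\log\frac ab-\beta\Big|>H(\beta)^{-\mu}
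\]
for every algebraic number $\beta$ of degree at most $d$ with $H(\beta)\ge H_0$.
\end{theorem}
\begin{proof}
Put $\alpha=a/b$ and $h=\log(ab)$, so that $h\ge\lambda$. Let
\[
K=5d,\qquad J=\Big\lfloor\frac{2\mu}5\Big\rfloor,\qquad R=\frac{6d}{\log d},\qquad \tau=\Big(\frac45-\frac1K\Big)\log R .
\]
Suppose that $|\lambda-\beta|\le H^{-\mu}$, with $H=H(\beta)$ large. Choose a multiple $t$ of $4$ such that $D=KJt$ satisfies
\[
\tau D\le\mu\log H\le\tau D+O(1).
\]
Let $L=Kt$, and let $C_s$ be the monic Chebyshev polynomial of degree $s$ for the interval $[0,L]$. It has integer coefficients, because $4$ divides $L$. Consider the matrix with entries
\[
\frac{\partial^i}{\partial y^i}\Big(C_s(l+y)\,\alpha^{jl}e^{jXy}\Big)\Big|_{y=0}.
\]
Its rows are the pairs $(j,s)$ with $0\le j<K$ and $0\le s<J(t+1)$. Its $D$ columns are the pairs $(l,i)$ with $0\le l<L$ and $0\le i<J$.

\emph{The rank.} We claim that the matrix has rank $D$ at $X=\beta$. The rank is unchanged if $C_s(x)$ is replaced by $x^s$. The entries then become the $s$-th derivatives of $(\alpha^je^z)^l(z+j\beta)^i$ at $z=0$. A relation among the columns would thus give a polynomial $A(Y,Z)\ne0$, with $\deg_YA<L$ and $\deg_ZA=e<J$, such that each function $A(\alpha^je^z,z+j\beta)$ vanishes to order at least $J(t+1)$ at $z=0$. Consider
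\[
W=\det\big((Y\partial_Y+\partial_Z)^{i}\,\partial_Z^{i'}A\big)_{0\le i,i'\le e}.
\]
This polynomial is non-zero, since $W(e^z,z)$ is the Wronskian of linearly independent functions. Differentiation by columns gives $\partial_ZW=0$. The first column shows that $W(Y)$ has a zero of order greater than $Jt$ at each of the $K$ points $\alpha^j$. But $\deg W<JL=KJt$, a contradiction.

So we can fix a minor $\Delta(X)$ of order $D$ with $\Delta(\beta)\ne0$. It omits $O(1)$ rows, and its degree is at most $DJ/2$.

\emph{A divisor.} Give each column $c=(l_c,i_c)$ its own variable $y_c$, and put $x_c=l_c+y_c$. Then $\Delta$ is obtained by applying $\prod_c(\partial/\partial y_c)^{i_c}$, at $y=0$, to
\[
\det\big(C_s(x_c)\alpha^{jl_c}e^{jXy_c}\big).
\]
Expand this determinant by Laplace's rule along the $K$ blocks of rows. A term assigns each column $c$ to a block $j(c)$. It is the product of $\alpha^{\sum j(c)l_c}$, an exponential, an integer polynomial, and the differences $x_c-x_{c'}$ over the pairs of columns assigned to the same block.

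We count as in Lemma \ref{divisor}. Let a class modulo $Q$ contain $m$ of the integers $0,\dots,L-1$, hence $mJ$ columns. It supplies at least $(mJ)^2/(2K)-mJ/2$ differences, and the differentiations delete at most $mJ(J-1)/2$ of them. Summing over the classes, we find that at least
\[
\frac{J^2}2\Big(\frac{L^2}{KQ}-L\Big)=\frac{D^2}{2K}\Big(\frac1Q-\frac1t\Big)
\]
of the remaining differences are divisible by $Q$. Use the prime powers $Q\le t$ and \eqref{mertens}. After differentiation every term lies in $g\,\alpha^{\sum j(c)l_c}\Z[X]$, for one integer $g$ with
\[
\log g\ge\frac{D^2}{2K}\big(\log t-\gamma-1+o(1)\big).
\]

Put $j'=j-(K-1)/2$ and $l'=l-L/2$. Then $\sum j(c)l_c=e_0+\sum j'(c)l'_c$, where $e_0$ is the same for all terms. For large $t$ the Cauchy--Schwarz inequality gives
\[
\Big|\sum_cj'(c)l_c'\Big|\le E:=\frac{DKL}{12}=\frac{D^2K}{12J}.
\]
Let $e_1$ and $e_2$ be the least and greatest values of $\sum j(c)l_c$. Then
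\[
f=a^{-e_1}b^{e_2}\Delta/g\in\Z[X],\qquad a^{-e_1}b^{e_2}\le\alpha^{-e_0}(ab)^E.
\]

\emph{Upper bounds.} If $|y_c|=1$, then $\widetilde C_s(x_c):=(4/L)^sC_s(x_c)$ has modulus at most $e^{O(\sqrt t)}$. The sum of the indices $s$ over the chosen rows is $D^2/(2K)+O(t)$. Hence, by Cauchy's inequalities,
\begin{equation}\label{cauchy}
|f(X)|\le e^{\eta D^2+hE+o(D^2)}\max_{|y_c|=1}\Big|\det\big(\widetilde C_s(x_c)\,\alpha^{j'l_c'}e^{j'Xy_c}\big)\Big|
\end{equation}
for bounded $X$, where
\[
\eta=\frac{\log(K/4)+\gamma+1}{2K}<\frac{\log K+0.2}{2K}.
\]
For $|X|=1$ we expand the determinant completely and use $\lambda\le h$. It follows that the sum $\|f\|_1$ of the moduli of the coefficients of $f$ satisfies
\begin{equation}\label{length}
\log\|f\|_1\le\eta D^2+2hE+o(D^2).
\end{equation}

For $X=\beta$ the entries in \eqref{cauchy} are
\[
\widetilde C_s(x_c)\,e^{\lambda j'(x_c-L/2)}\big(1+O(e^{-\tau D})\big).
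\]
On the Bernstein ellipse of parameter $R$ around $[0,L]$ we have $|e^{\lambda j'(x-L/2)}|\le e^\Xi$, where $\Xi=hKL(R+R^{-1})/8$. Truncate the Chebyshev series of this exponential at degree $m$, where $0\le m\le D$. At the points $x_c$ the error is at most $e^{\Xi+O(\sqrt t)}R^{-m}$.

The matrix is thus the sum of a matrix of rank at most $J(t+1)+m$ and a matrix of norm at most
\[
e^{\Xi+O(\sqrt t)}\max\{R^{-m},e^{-\tau D}\}.
\]
This quantity bounds the singular value of index $J(t+1)+m+1$, the singular values being in decreasing order. The first $J(t+1)$ of them are at most $e^{\Xi+O(\sqrt t)}$. On taking the product we obtain
\begin{equation}\label{small}
\log|f(\beta)|\le\eta D^2+hE+D\Xi-D^2\Big(\tau\Big(1-\frac1K\Big)-\frac{\tau^2}{2\log R}\Big)+o(D^2).
\end{equation}

\emph{Conclusion.} We have $\deg f\cdot\log H\le\tau D^2/5+O(D)$. Liouville's inequality therefore gives
\[
\log|f(\beta)|\ge-(d-1)\log\|f\|_1-\tau D^2/5-O(D).
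\]
Combine this with \eqref{length} and \eqref{small}. Since $R\ge3/2$, we get
\begin{equation}\label{final}
\frac12\Big(\frac45-\frac1K\Big)^2\log R\le d\eta+\frac{hK(4d+3R)}{24J}+o(1).
\end{equation}
As $\mu\ge120$, we have $J\ge\frac{47}{48}\cdot\frac{2\mu}5$. Apart from the term $o(1)$, the right side of \eqref{final} is therefore at most
\[
\frac{\log(5d)+0.2}{10}+\frac{20\log d+90}{282}<0.171\log d+0.501.
\]
For $d=2$ and $d=3$ this is less than $0.62$ and $0.69$, while the left side exceeds $0.69$ and $0.75$ respectively. For $d\ge4$ we use $\log\log d\le0.368\log d$, and find that the left side is at least
\[
\frac9{32}\log\frac{6d}{\log d}>0.177\log d+0.503 .
\]
So \eqref{final} fails as soon as $H$ exceeds an effective bound.
\end{proof}

\section{Numerical examples}
In our examples the intervals $[-p_j,q_j)$ which are not empty have a common centre. If their half-lengths are $a_j$, then
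\[
I=\sum_{i,j}\big(\Phi(a_i+a_j)-\Phi(|a_i-a_j|)\big).
\]
The condition $\lambda^2n(n+M)\le64M^2$ holds throughout, because $\lambda<1$ and $n<M$.

To prove \eqref{log2} we apply Theorem \ref{main} with $a=2$, $b=1$, $d=2$, $\mu=9$ and
\[
p=(6,5,4,0),\quad q=(4,3,2,0),\quad n=\tfrac{27}2,\quad u=(5,4,3,0),\quad v=(6,4,2,0).
\]
Here $M=24$, $\xi=1$ and $S=438.42\dots$. We take $c=2.56$, for which the right side of \eqref{condc} is $440.27\dots$. At $\kappa=n/\mu=3/2$ we have $Y=48$, $A_u(12)=302.1335\dots$ and $A_v(12)=311.1558\dots$. The four terms of \eqref{F} give
\begin{equation}\label{Fvalue}
F(3/2)<306.6448+209.8619+27.2136+2.6617<546.39 .
\end{equation}

Next, $w=10$, $\nu=51/2$, $\int\chi^2=64$ and $I=371.1190\dots$. Thus
\[
\delta_0=464.1417\dots,\qquad T(p)\log2=96.875\log2=67.1486\dots\,.
\]
The values $\theta=0,1,2$ give $\varphi(z)\ge\max\{0,\ 37.5-3z,\ 69-6z\}$, whence $\int_{10}^\infty\varphi\ge9.75$.

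It remains to estimate $\int\rho$. An interval of length $l$ centred at $-1$ contains an odd number of points of $x+z\Z$ exactly when $x$ lies on a certain arc of $\R/z\Z$, up to endpoints. This arc is centred at $-1$, and its length is the distance from $l$ to $2z\Z$. So $o_0(z)$ is the alternating sum of the distances from $10$, $8$ and $6$ to $2z\Z$, arranged in decreasing order. On $[3,10]$ its graph is the broken line through
\[
(3,0),\ (\tfrac{10}3,\tfrac83),\ (\tfrac72,3),\ (4,0),\ (\tfrac92,3),\ (5,2),\ (6,4),\ (7,4),\ (8,8),\ (9,6),\ (10,8).
\]
We have $o_E=o_0$ for even $E$, and $o_E=z-o_0$ for odd $E$.

In the table below each $E$ is used on the interval between its own node $z$ and the next one. There $\Psi_E$ is linear, and its values at the two ends are those listed.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
z&10&39/4&9&8&15/2&7&55/8&6\\
E&5&6&6&6&7&7&8&8\\
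\Psi&65.5&67.125&73.5&83&87&93.5&95&109\\ \hline
z&59/10&43/8&5&39/8&9/2&25/6&4&\\
E&9&10&10&11&12&13&13&\\
\Psi&110.55&121.3125&130.5&133.6875&144.75&156.25&163.5&\\ \hline
z&15/4&7/2&55/16&47/14&10/3&25/8&3&\\
E&14&14&15&16&16&17&&\\
\Psi&173.625&186.25&189.28125&5427/28&586/3&208.25&217.5&
\end{array}
\]}
The trapezoids have total area $788.3412\dots$, while $\nu^2\log(10/3)=782.8833\dots$. Hence $\int_0^{10}\rho>5.457$, and
\[
\Omega>464.141+5.457+9.75+67.148>546.49 .
\]
By \eqref{Fvalue} we have $F(n/\mu)<\Omega$. Therefore $|P(\log2)|>H(P)^{-8}$ for all $P\in\Z[X]$ of degree at most $2$ and of sufficiently large height, and $\mu_2(\log2)<9$.

For \eqref{others} we take $p=q=u=v=(5,4,3,2)$. Then $M=28$, $\xi=0$, $w=10$, $\int\chi^2=92$ and $I=456.1573$ to four decimals. The right side of \eqref{condc} exceeds $713$ for $c=2.1$, and exceeds $1846$ for $c=4$. Here the inequality $\delta\ge\delta_0$ is enough.
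\[
\begin{array}{c|c|c|c|c|c|c|c|c}
a/b&d&n=\mu&S<&c&\delta_0>&T(p)=T(q)&F(1)<&\Omega>\\ \hline
5/4&3&15&700&2.1&506.99&78.125&738.60&741.03\\
6/5&3&14&612&2.1&448.65&71&683.46&690.13\\
20/19&4&23&1686&4&867.99&109.9&1518.33&1520.81
\end{array}
\]
In each row $F(n/\mu)<\Omega$, and Theorem \ref{main} gives \eqref{others}.

\end{document}
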